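# On the number of rational points on a convex curve or surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma\subset\mathbb R^d$ be a bounded strictly convex surface. We show that $\#(\Gamma\cap(\mathbb Z/n)^d)=o(n^{d(d-1)/(d+1)})$, and that along dyadic scales the normalized counts lie in a space $\ell^p$. For $d\ge8$ we determine exactly which sequences of normalized counts can be reached. In the plane, a finite sum of sixth powers is sufficient and a finite sum of ninth powers is necessary.

*MSC 11H06. Key words: convex surface, lattice points, affine surface area.*

Let $k(\Gamma,n)$ be the number of points of $L_n=(\mathbb Z/n)^d$ on a bounded strictly convex surface $\Gamma$. Jarník [J] proved that $k(\Gamma,n)=O(n^{2/3})$ in the plane. Andrews [A] obtained $O(n^{d(d-1)/(d+1)})$ in every dimension. Plagne [Pl] constructed a single curve which comes close to Jarník's bound for infinitely many $n$. Petrov [Pe1] then showed that every fixed plane curve satisfies $k(\Gamma,n)=o(n^{2/3})$.

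Petrov also proved that if $\sum c_j<\infty$, then some curve has $k(\Gamma,q_j)\ge c_jq_j^{2/3}$, where the $q_j$ can be taken from any prescribed infinite set. He suggested that $c_j\to0$ might be enough.

Power savings are known for smoother curves [SD], [BP]. Recently Chen, Xi and Yang [CXY] reached the exponents $4/7+\varepsilon$ for $C^3$ curves and $1/2+\varepsilon$ for $C^4$ curves. For general surfaces, [Pe2] bounds $k(\Gamma,n)$ along a subsequence of $n$. As far as I know, the upper bounds of Petrov ($d=2$) and Andrews ($d\ge3$) have not been improved without smoothness assumptions.

We improve both. Theorem 1 gives the $o$-estimate in all dimensions and bounds the number of scales at which it can nearly fail. In the plane, only $O(c^{-9}\log(1/c))$ dyadic intervals contain an $n$ with $k(\Gamma,n)>cn^{2/3}$. Theorem 2 shows that $c_j\to0$ is not enough in Petrov's question, while $\sum c_j^6<\infty$ is. For $d\ge8$ it answers the question completely: the condition is $\sum c_j^{(d+1)/2}<\infty$. I have not determined the exact exponent for $d\le7$.

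The plan of the proof is Petrov's: each rich lattice must decrease a generalized affine length. The study of a lattice near a parabola through the space of lattices is familiar from Elkies and McMullen [EM]. Counting quadruples of points by their determinants goes back to Swinnerton-Dyer [SD].

## §1. Definitions and notation

Put $m=d-1\ge1$ and $\theta=(d-1)/(d+1)=m/(m+2)$. Points of $\mathbb R^d$ are written $(x,y)$, with *abscissa* $x\in\mathbb R^m$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector or matrix, or the measure of a set. Balls in $\mathbb R^m$ are written $B(x,w)$. Implied constants depend on $d$, and also on the surface $\Gamma$ or function $f$ when one is given.

1. A *surface* is any set $\Gamma$ of extreme points of a compact convex body. For real $n\ge1$, let $k^*(\Gamma,n)$ be the largest number of points of $\Gamma$ in a translate of $L_n$. A finite set is *in convex position* if all its points are vertices of its convex hull.

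2. Let $f$ be convex on $\mathbb R^m$. Its Hessian $D^2f$ is a measure with positive semidefinite values. Let $\mathcal D_i$ be the partition of $[0,1)^m$ into half-open dyadic cubes of side $2^{-i}$. Put $A_Q=D^2f(Q)/|Q|$, and let $H_i$ equal $A_Q$ on each $Q\in\mathcal D_i$. The *generalized affine area* is
$$\Omega_i=\sum_{Q\in\mathcal D_i}|Q|(\det A_Q)^{1/(d+1)}.$$

3. The function $\psi(B)=\sqrt{1+|B|^2}-1$ is convex, Lipschitz, and comparable to $\min(|B|,|B|^2)$. For a smooth convex $F$, let $e(x,w)$ be the mean of $|D^2F-I|$ over $B(x,w)$.

4. Let $X$ be the space of lattices of covolume 1, with its invariant probability measure. For $\Lambda\in X$, let $\operatorname{sys}\Lambda$ be the length of a shortest nonzero vector, and let $\alpha(\Lambda)$ be the number of vectors of length at most 1. A set of diameter at most 1 contains at most $\alpha(\Lambda)$ points of any translate of $\Lambda$. Put
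$$u(s)(x,y)=(x,y-s\cdot x),\qquad a(\sigma)(x,y)=(\sigma^{-1/d}x,\sigma^{m/d}y).$$
Then $a(\sigma)u(s)=u(\sigma s)a(\sigma)$.

5. Let $\Phi_{w,h}(\Lambda)$ be the largest size of a set in convex position which lies in a translate of $\Lambda$ and in the *shell*
$$\{|x|<w,\ \ |y-|x|^2/2|<h\}.$$

## §2. Preliminary statements

**Lemma 1.** *Let $Y$ be in convex position, and let it lie in a translate of a lattice $\Lambda$ and in a convex body $B$. Put $N=\#(\Lambda\cap(B-B))$.*

*1°. We have $\#Y\ll N^\theta$. If $Y$ lies in a hyperplane, then $\#Y\ll N^{(d-2)/d}$.*

*2°. If $B-B$ contains $d$ independent vectors of $\Lambda$, then $N\ll|B|/\det\Lambda$.*

**Proof.** Let $\operatorname{conv}Y$ have dimension $l\ge1$ and volume $V$ relative to the lattice in its affine hull. Andrews' theorem [A] states that $\#Y\ll V^{(l-1)/(l+1)}$. By averaging, some translate of $\operatorname{conv}Y$ contains at least $V$ lattice points, so $V\le N$. This proves 1°.

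Part 2° follows from Blichfeldt's inequality $N\le d!\,|B-B|/\det\Lambda+d$ and from $\det\Lambda\ll|B-B|\ll|B|$. ∎

We shall use the identities $(m+2)\theta=m$ and $(m+2)(d-2)/d=m-2/d$.

**Lemma 2.** *For $i\le j$,*
$$\Omega_i-\Omega_j\gg\sum_{Q\in\mathcal D_i,\ A_Q>0}(\det A_Q)^{1/(d+1)}\int_Q\psi(A_Q^{-1/2}H_jA_Q^{-1/2}-I).$$
*In particular, $\Omega_i$ is nonincreasing.*

**Proof.** If $A_Q$ is singular, then so is $H_j$ on $Q$. Otherwise $B=A_Q^{-1/2}H_jA_Q^{-1/2}$ has mean $I$ on $Q$.

Consider the $d+1$ numbers consisting of the eigenvalues of $B$ and two ones. Replace one eigenvalue $b$ and one 1 by $\sqrt b,\sqrt b$, and apply the AM–GM inequality. This gives
$$\frac{\operatorname{tr}B+2}{d+1}-(\det B)^{1/(d+1)}\ge\max_b\frac{(\sqrt b-1)^2}{d+1}\gg\psi(B-I).$$
Integrate over $Q$, noting that the first fraction has mean 1. ∎

**Lemma 3.** *Let $F$ be convex on $\mathbb R^m$, and smooth in 2° and 3°. There is $\varepsilon_0=\varepsilon_0(d)\in(0,1)$ for which the following hold.*

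*1°. On $B(x,w)$, the function $F$ is within $O\big(w^{2-m}\operatorname{tr}D^2F(B(x,2w))\big)$ of an affine function.*

*2°. If $e(x,w)\le\varepsilon_0$, then $|\nabla F(x')-\nabla F(x)|$ is at most $w$ for $|x'-x|\le w/2$, and at least $w/4$ for $|x'-x|\ge w/2$.*

*3°. Let $w_0\le w$ be powers of 2, and put $\varepsilon(v)=\varepsilon_0(w_0/v)^{2.01}$. Call $x$ "$w$-regular" if $e(x,v)\le\varepsilon(v)$ for all powers of two $v\in[w_0,w]$. For such $x$ there is an affine function $l$ with $|x+\nabla l-\nabla F(x)|\ll w$ and*
$$|F(x')-|x'|^2/2-l(x')|\ll w_0^2$$
*for all $w$-regular $x'\in B(x,w/2)$.*

**Proof.** Recall that on $B(x,v/2)$ a convex function, and $v$ times its gradient, are bounded by a constant times its mean absolute value on $B(x,v)$. This and two applications of the $L^1$ Poincaré inequality give 1°.

Put $G=F-|\cdot|^2/2$. The Poincaré inequality gives affine functions $l_{x,v}$ such that the mean of $|G-l_{x,v}|$ on $B(x,v)$ is $O(v^2e(x,v))$.

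For 2°, rescale to $w=1$. If convex functions converge to $|\cdot|^2/2$ in $L^1$ on a ball, their gradients converge locally uniformly. Hence, for small $\varepsilon_0$,
$$|\nabla F(x')-\nabla F(x)-(x'-x)|\le w/4\qquad(|x'-x|\le w/2).$$
For more distant $x'$, use the monotonicity of the derivative along rays from $x$.

For 3°, apply the recalled bound to $F-l_{x,v}$ minus the tangent plane of $|\cdot|^2/2$ at $x$. We get $|G(x)-l_{x,w_0}(x)|\ll w_0^2$ and $|\nabla G(x)-\nabla l_{x,w}|\ll w$. Also $|l_{x,v}-l_{x,2v}|\ll v^2\varepsilon(v)$ on $B(x,v)$, and these bounds sum to $O(w_0^2)$. So $|G(x)-l_{x,w}(x)|\ll w_0^2$, and likewise at $x'$. Finally, $|l_{x,w}-l_{x',w}|\ll w^2\varepsilon(w)\le w_0^2$ on $B(x,w/2)$. Take $l=l_{x,w}$. ∎

The next two lemmas are proved in the appendix.

**Lemma 4.** *There is $\kappa=\kappa(d)>0$ with the following property. Let $R$ be large and $\Lambda_0=a(R)\Lambda_1$, where $\Lambda_1\in X$ and $\operatorname{sys}\Lambda_1\ge R^{-\kappa}$. Let $\Phi,\Phi^+\ge0$ be Borel functions on $X$ with $\Phi(\Lambda)\le\Phi^+(g\Lambda)$ whenever $g\in SL_d(\mathbb R)$ and $|g-I|\le R^{-\kappa}$. Then*
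$$R^{-m}\int_{|s|\le3R}\Phi(u(s)\Lambda_0)\,ds\ll\|\Phi^+\|_1+R^{-\kappa}\|\Phi^+\|_2 .$$

**Corollary.** For measurable $\Sigma\subset B(0,3R)$ and $K>0$, the lemma applied to $\max(\Phi-K,0)$ gives
$$\int_\Sigma\Phi(u(s)\Lambda_0)\,ds\ll K|\Sigma|+R^m\big(K^{-1}\|\Phi^+\|_2^2+R^{-\kappa}\|\Phi^+\|_2\big).\tag{1}$$

**Lemma 5.** *Let $d\ge3$, $w\ge1$ and $h\le1$.*

*1°. We have $\|\alpha\|_{d-1}\ll1$ and $\|\Phi_{w,h}\|_2\ll w^m$. The set $\{\operatorname{sys}\le\rho\}$ has measure $O(\rho^d)$.*

*2°. If $h\le w^{-2d^2}$, then $\|\Phi_{w,h}\|_1\ll w^{m-2/d}$.*

*3°. If $d\ge8$ and $h\ll w^{-5/3}$, then $\|\Phi_{w,h}\|_2\ll w^{m-5/3}$.*

## §3. Main part

**Theorem 1.** *For each $d\ge2$ there is a finite exponent $p=p_d$, with*
$$p_2=9,\qquad p_d=\frac{d+1}2\quad(d\ge8),$$
*such that the following holds for every surface $\Gamma\subset\mathbb R^d$. Put*
$$b_j=\sup_{2^j\le n<2^{j+1}}\frac{k^*(\Gamma,n)}{n^{d(d-1)/(d+1)}}\qquad(j\ge0).$$
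*Then*
$$\#\{j:b_j>c\}\ll c^{-p}\log(1/c)\qquad(0<c<1/2).$$
*In particular, $k^*(\Gamma,n)=o(n^{d(d-1)/(d+1)})$, and $\sum b_j^{p'}<\infty$ for every $p'>p_d$.*

Write $r=n^{-d/(d+1)}$ and $i=i(n)=\lfloor\log_2(1/r)\rfloor$. Thus $\det L_n=r^{m+2}$, and Andrews' bound is $O(r^{-m})$.

**Lemma 6.** *Let $f$ be convex and Lipschitz on $\mathbb R^m$. There is $C$ such that the following holds for all small $\delta>0$. Let $Z$ be in convex position, and let it lie in a translate of $L_n$ and on the graph of $f$ over $[0,1)^m$. Then for integers $t$ with $C\log(1/\delta)\le t\le i$,*
$$r^m\#Z\ll\delta+\delta^{1-p}(\Omega_{i-t}-\Omega_{i+t}).$$

**Deduction of Theorem 1.** At each boundary point of a convex body, some primitive integer vector points into the interior. An element of $GL_d(\mathbb Z)$ makes this vector vertical. After a translation and a homothety, a neighbourhood of the point in the boundary becomes a graph as in Lemma 6. The homothety changes $i(n)$ by $O(1)$.

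Cover $\Gamma$ by finitely many such graphs, and let $\Omega_i$ now be the sum of their generalized affine areas. Take $\delta$ to be a small multiple of $c$. We obtain $c_0,C>0$ such that, for $c\le c_0$ and $t=\lceil C\log(1/c)\rceil\le i(n)$,
$$k^*(\Gamma,n)\ge cn^{d\theta}\quad\Longrightarrow\quad\Omega_{i(n)-t}-\Omega_{i(n)+t}\gg c^p.\tag{2}$$
Choose one such $n$ for each $j$ with $b_j>c$. Only $O(t)$ of them have $i(n)<t$. For the others, the intervals $[i(n)-t,i(n)+t]$ overlap with multiplicity $O(t)$, so the differences in (2) sum to $O(t\Omega_0)$. The theorem follows. ∎

Lemma 6 rests on the following local statement.

**Lemma 7.** *There is $\varepsilon_1=\varepsilon_1(d)>0$ with the following property. Fix a sufficiently large $C_0$, let $\delta$ be small, and put $R=\delta^{-C_0}$. Let $\Lambda_0$ be as in Lemma 4. Let $F$ be smooth and convex, with $\nabla F(0)=0$ and*
$$\mu:=\int_{B(0,3R)}\psi(D^2F-I)\le\varepsilon_1R^m.$$
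*Let $Y$ be in convex position, and let it lie in a translate of $\Lambda_0$ and on the graph of some convex function. Suppose that $|x|\le R$ and $|y-F(x)|\le R^{-1/2}$ on $Y$. Then*
$$\#Y\ll_{C_0}\delta R^m+\delta^{1-p}\mu.$$

**Deduction of Lemma 6.** Put $\lambda=\delta^{-d}$ and choose $t$ with $2^t\asymp R\lambda^{C_1}$. We fix $C_1$ first and $C_0$ afterwards, both large in terms of $d$. Exponents in $\lambda^{O(1)}$ will not depend on $C_0$. By monotonicity, it suffices to prove the estimate with $\Omega_{i-t}-\Omega_{i+3t}$ for this $t$. We may discard $O(\delta r^{-m})$ points.

*Step 1: small sets.* Let $\mathcal M$ be 1 plus the Hardy–Littlewood maximal function of the restriction of $\operatorname{tr}D^2f$ to a large fixed ball. Put $\mathcal M_Q=\inf_Q\mathcal M$. The weak type inequality gives $\int_E\mathcal M^\theta\ll|E|^{1-\theta}$ for $E\subset[0,1)^m$. For a dyadic cube $Q$ of side $\rho$, Lemma 3 shows that $f$ is within $O(\rho^2\mathcal M_Q)$ of an affine function on $3Q$.

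Call $Q$ *flat* if the set $Z_Q$ of points of $Z$ over $Q$ lies in a hyperplane. If $Q$ is not flat, Lemma 1 gives
$$\#Z_Q\ll r^{-m}|Q|\mathcal M_Q^\theta.$$
If $Q$ is a maximal flat cube, the same bound holds with the extra factor $(r/\rho)^{2/d}$. To see this, apply part 2° of Lemma 1 to the parent of $Q$, or use $N\ll n^d$ if $Q=[0,1)^m$.

Call the dyadic cubes of one fixed side $\asymp\lambda r$ *cells*. The flat cells carry $O(\lambda^{-2/d}r^{-m})$ points, which we discard. We may then discard any union of cells of measure $O(1/\lambda)$, because $\lambda^{\theta-1}\le\delta$.

Call the cubes of $\mathcal D_{i-t}$ *windows*. Denote their side by $\varrho$, and put $\sigma=\varrho/r\asymp2^t$. Discard the windows with $\mathcal M_Q>\lambda$, and the cells within $\varrho/\lambda$ of the boundary of their window.

*Step 2: normalization.* Let $\tilde f=f*\phi$, where $\phi\ge0$ is a standard even mollifier of radius $2^{-i-2t}$. On a remaining window $Q$ we have $|A_Q|\ll\lambda$ and $|\tilde f-f|\ll\lambda r^2/\sigma$, and $\nabla\tilde f$ varies by $O(\lambda\varrho)$.

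If $A_Q\ge\lambda^{-d}I$, put $A=A_Q$. Otherwise put $A=A_Q+\lambda^{-d}I$ and call $Q$ *degenerate*. Define
$$\gamma=(\det A)^{-1/(d+1)},\qquad g(x,y)=(\gamma^{1/2}A^{1/2}x,\gamma y),\qquad\Theta(x,y)=g(x/r,y/r^2).$$
Then $\det g=1$, $|g^{\pm1}|\le\lambda^{O(1)}$ and $\Theta L_n=g\,a(1/r)\mathbb Z^d$.

The map $\Theta$ takes the graph of $\tilde f$ to the graph of a function $F$ with $D^2F=A^{-1/2}D^2\tilde fA^{-1/2}$. The points of $\Theta Z_Q$ are within $R^{-1/2}$ of this graph, vertically. The image of $Q$ has volume
$$V_Q=r^{-m}|Q|(\det A)^{1/(d+1)}.$$
Let $P$ be the image of the part of $Q$ at distance more than $\varrho/(2\lambda)$ from $\partial Q$.

Choose a maximal $R$-separated set $\{x_j\}$ among the abscissae of the remaining points of $\Theta Z_Q$. The balls $B(x_j,3R)$ have bounded overlap, and they lie in $P$ if $C_1$ is large. If $C_0$ is large, each $B(x_j,R)$ contains the image of a non-flat cell. By Lemmas 1 and 3, the number of points over $B(x_j,R)$ is therefore
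$$\ll R^m+\int_{B(x_j,2R)}\operatorname{tr}D^2F\ll R^m+\mu_j,\qquad\mu_j=\int_{B(x_j,3R)}\psi(D^2F-I).\tag{3}$$
Since $\int_P\operatorname{tr}D^2F\le mV_Q$, the window has $O(V_Q)$ remaining points. For degenerate windows $\det A\ll\lambda^{-2}$, so we may discard them all. For the others, $\sum V_Q\le r^{-m}\Omega_0$.

*Step 3: loss of affine area.* Put $\mu_Q=\int_P\psi(D^2F-I)$. The measure $D^2f-H_{i+3t}\,dx$ has mass zero on every cube of $\mathcal D_{i+3t}$. The side of these cubes is $2^{-t}$ times the radius of $\phi$. So $D^2\tilde f-H_{i+3t}*\phi$ has $L^1$ norm $O(2^{-t}\lambda|Q|)$ on the preimage of $P$. Since $\psi$ is Lipschitz and convex, Jensen's inequality and Lemma 2 give
$$\sum_Q\mu_Q\ll r^{-m}(\delta^p+\Omega_{i-t}-\Omega_{i+3t}).\tag{4}$$
A window with $\mu_Q>V_Q/100$ has $O(\mu_Q)$ remaining points, which is acceptable. In every other window, $D^2\tilde f\ge A/2$ on at least half of $Q$. We now consider only these windows.

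*Step 4: short vectors.* Call a slope $s$ *bad* if $\operatorname{sys}(a(1/\varrho)u(s)\mathbb Z^d)<\lambda^{-d}$. Then some $z\in\mathbb Z^m\setminus0$ satisfies
$$|z|<\lambda^{-d}\varrho^{-1/d},\qquad\operatorname{dist}(s\cdot z,\mathbb Z)<\lambda^{-d}\varrho^{m/d}.$$
So the bad slopes in a fixed bounded set have measure $O(\lambda^{-d^2})$.

Let $E$ be the union of the windows on which all values of $\nabla\tilde f$ are bad. The gradient is injective where the Hessian is nonsingular. Hence
$$\lambda^{-dm}|E|\ll\int_E\det D^2\tilde f\ll\lambda^{-d^2},$$
and we may discard $E$.

In each remaining window choose a value $s_0$ of $\nabla\tilde f$ which is not bad. Let $s_j$ be the value of $\nabla\tilde f$ at the preimage of $x_j$. Replacing $\Theta$ by $\Theta u(s_j)$ makes $\nabla F(x_j)=0$. The lattice becomes
$$a(R)\,\big[a(\sigma/R)\,g\,u((s_j-s_0)/\varrho)\big]\,a(1/\varrho)u(s_0)\mathbb Z^d.$$
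The bracket and its inverse have norm at most $\lambda^{O(1)}$. So for large $C_0$ this lattice is as in Lemma 4.

Apply Lemma 7 if $\mu_j\le\varepsilon_1R^m$, and (3) otherwise. In both cases there are $O(\delta R^m+\delta^{1-p}\mu_j)$ points over $B(x_j,R)$. Sum over $j$ and $Q$, and use (4). ∎

**Proof of Lemma 7.** Choose $\varepsilon_1$ so that $e(x,w)\le\varepsilon_0$ whenever $|x|\le R\le w\le2R$. By Lemma 3, $|\nabla F|\le2R$ on $B(0,R)$.

***The case $d=2$.*** The edge vectors joining consecutive points of $Y$ have strictly increasing slopes. Consider triples $(v_1,v_2,v_3)$ of consecutive edges, with abscissae $x_1,x_2,x_3>0$. Of any two successive triples, at least one has $x_2\le x_1+x_3$. It suffices to count these.

There are $O(\delta R)$ triples with $x_1+x_2+x_3>1/\delta$. There are $O(\delta^{-8}\mu)$ triples over whose projection $\int\psi(F''-1)>\delta^8$. We show that only $O(\delta R)$ triples remain.

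For a remaining triple, let $(v,v')$ be one of the four pairs
$$(v_1,v_2),\quad(v_2,v_3),\quad(v_1,v_2+v_3),\quad(v_1+v_2,v_3).$$
Let $x,x'$ be its abscissae and $l=x+x'$. Twice the second divided difference of $F$ is an average of $F''$ with density at most $2/l$. Thus
$$2\det(v,v')=xx'l\big(1+O(\delta^4l^{-1/2}+\delta^8l^{-1})\big)+O(lR^{-1/2}).$$
The determinant is a positive integer, so $l\gg1$. Therefore, for an absolute constant $C>1$,
$$\left|\frac{2\det(v,v')}{xx'l}-1\right|<\frac{C\delta^4}{\sqrt{1+l}}.\tag{5}$$

Let $\Phi(\Lambda)$ count the triples in $\Lambda^3$ with positive abscissae which satisfy the four inequalities (5) and
$$x_1+x_2+x_3<C/\delta,\qquad x_2<C(x_1+x_3),\qquad|\text{slope of }v_2|<C.$$
The remaining triples are distinct. Each is counted by $\Phi(u(s)\Lambda_0)$ for all $s$ in a unit subinterval of $[-3R,3R]$.

Define $\Phi^+$ in the same way, with $2C$ in place of $C$. The vectors involved have abscissae $\gg\delta^2$ and lengths $O(\delta^{-2})$. So Lemma 4 applies when $C_0$ is large. Also $\Phi^+\le\delta^{-O(1)}$ by part 2° of Lemma 1. It remains to prove that $\|\Phi^+\|_1\ll\delta$.

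We unfold this integral. It is a sum, over $SL_2(\mathbb Z)$-orbits of integer triples, of the Haar measure of those $g\in SL_2(\mathbb R)$ which map a representative to a triple as above. Restrict to dyadic ranges $x_j\asymp X_j$, and put $D=X_1X_2(X_1+X_2)$.

The positive integers $\det(v_1,v_2)$, $\det(v_2,v_3)$, $\det(v_1,v_3)$ are respectively $O(D)$, $O(X_2X_3/\delta)$, $O(X_1X_3/\delta)$. Suppose they are given and have greatest common divisor $q$. The orbits then correspond to the sublattices of index $q$ in a fixed lattice of rank 2, by taking the lattice spanned by the rows of the $2\times3$ matrix. Their number is the divisor sum $\sigma_1(q)$. As $\sum\sigma_1(q)q^{-3}<\infty$, there are
$$O(DX_1X_2X_3^2\delta^{-2})$$
orbits in all.

An orbit fixes the determinants $D_1,\dots,D_4$ of the four pairs. Put $\eta=\delta^4(1+X_2)^{-1/2}$. By (5), up to factors $1+O(\eta)$,
$$\frac{D_3D_4}{D_1D_2}=\Big(1+\frac{x_1+x_3}{x_2}\Big)^2,\qquad\frac{D_1D_3}{D_2D_4}=\frac{x_1^2}{x_3^2},\qquad2D_1=x_1x_2(x_1+x_2).$$
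Since $x_2\ll x_1+x_3$, these relations determine each $x_j$ up to a factor $1+O(\eta)$. Haar measure is a constant times $D_1^{-1}dx_1\,dx_2\,ds$, where $s$ is the slope of $v_2$. So each orbit contributes $O(\eta^2X_1X_2/D)=O(\delta^8X_1/D)$.

The dyadic range therefore contributes $O(\delta^6X_1^2X_2X_3^2)$. The sum over $X_j\ll1/\delta$ is $O(\delta)$. This proves the lemma with $p_2=9$.

***The case $d\ge3$.*** Identify points of $Y$ with their abscissae. Choose powers of two $w_0<1<W$ as follows:

- if $d\ge8$, take $w_0\asymp\delta^{1/2}$ and $W\asymp\delta^{-3/5}$;
- if $3\le d\le7$, take $w_0\asymp\delta^{d^3}$ and $W\asymp\delta^{-d/2}$.

Regularity is understood as in Lemma 3, with this $w_0$. In each use of Lemma 4, we obtain $\Phi^+$ by doubling the radii and thicknesses which define $\Phi$. This is permitted when $C_0$ is large, and the terms containing $R^{-\kappa}$ are then negligible.

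We first describe the method of counting. Let $1\le w\le2R$, and let $Y'\subset Y$ satisfy $e(x,w)\le\varepsilon_0$ at all its points. Put
$$Y'(s)=\{x\in Y':|\nabla F(x)-s|<w/8\},\qquad\Sigma=\{s:Y'(s)\ne\emptyset\}\subset B(0,3R).$$
By Lemma 3, the abscissae in $Y'(s)$ are within $w/2$ of each other, and $u(s)Y'(s)$ lies in a translate of $\{|x|\le w,\ |y|\le3w^2\}$. Fubini's theorem and Lemma 1 give
$$\#Y'\ll w^{-m}\int_\Sigma\#Y'(s)\,ds,\qquad\#Y'(s)\ll w^m\alpha(u(s)\Lambda_0).\tag{6}$$
By Jensen's inequality, for $v\le2R$ and $\eta\le1$,
$$\text{a }(v/4)\text{-separated subset of }Y\text{ on which }e(x,v)>\eta\text{ has }O(\mu\eta^{-2}v^{-m})\text{ points.}\tag{7}$$
If $e(x,v)>\eta$ on $Y'$, with $v=w/2$ or $v=2w$, then (7) and Lemma 3 give $|\Sigma|\ll\mu\eta^{-2}$.

We now split $Y$ into four classes.

*(a) Points with $e(x,1)>\varepsilon_0$.* Group them by the least power of two $w\ge2$ with $e(x,w)\le\varepsilon_0$. There are $O(\log(1/\delta))$ groups, and each has $|\Sigma|\ll\mu$. Apply (6), and then (1) with $\Phi=\alpha$ and $K=\delta^{-2}$. The class has $O(\delta R^m+\delta^{-3}\mu)$ points.

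*(b) Points with $e(x,1)\le\varepsilon_0$ which are not 1-regular.* Put $w_1=\delta^{4/(3m)}$. First let $Y'$ consist of those which have another abscissa of $Y$ within distance $w_1$, and take $w=1$. For $s\in\Sigma$ we have $\operatorname{sys}(u(s)\Lambda_0)\le3w_1$. Apply (6), and Lemma 4 with $\Phi=\alpha\cdot1_{\{\operatorname{sys}\le3w_1\}}$. By Hölder's inequality and Lemma 5,
$$\#Y'\ll R^m\big(w_1^{d(1-1/m)}+R^{-\kappa}\big)\ll\delta R^m.$$
The other points of the class are $w_1$-separated, so a ball of radius $v$ contains $O(1+(v/w_1)^m)$ of them. By (7), their number is
$$\ll\mu\sum_{w_0\le v\le1}(v/w_0)^{4.02}(v^{-m}+w_1^{-m}),$$
where $v$ runs over powers of two. For $d\ge8$ this is $\ll\mu(\delta^{-m/2}+\delta^{-3.35})$.

*(c) Points which are $w$-regular but not $2w$-regular, for some $1\le w<W$.* Let $Y'$ be the set of such points for a given $w$. By part 3° of Lemma 3, $u(s)Y'(s)$ lies in a translate of a shell of radius $Cw$ and thickness $Cw_0^2$. So
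$$\#Y'(s)\le\Phi_{Cw,Cw_0^2}(u(s)\Lambda_0).\tag{8}$$
By Lemma 5, $\|\Phi^+\|_2\ll w^m\beta$, where $\beta=w^{-5/3}$ for $d\ge8$ and $\beta=1$ otherwise. Use (6), and (1) with $K=w^m\beta^2\delta^{-1.01}$. This gives
$$\#Y'\ll\beta^2\delta^{-1.01}(w/w_0)^{4.02}\mu+\delta^{1.01}R^m.$$
The second terms sum over $w$ to $O(\delta R^m)$. For $d\ge8$ the first terms sum to
$$O(W^{4.02-10/3}\delta^{-3.02}\mu)=O(\delta^{-3.44}\mu).$$

*(d) $W$-regular points.* Here (8) holds with $w=W$. By Lemma 5, $\|\Phi^+\|_1\ll\delta W^m$; use part 3° for $d\ge8$ and part 2° otherwise. By (6) and Lemma 4, there are $O(\delta R^m)$ such points.

For $d\ge8$ we have $m/2\ge3.5$. So the total coefficient of $\mu$ is $O(\delta^{-m/2})$, which gives $p_d=(d+1)/2$. For $3\le d\le7$ the coefficient is bounded by a power of $1/\delta$ depending only on $d$, which gives a finite $p_d$. ∎

## §4. On the possible numbers of lattice points on a convex surface

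Following the setting of [Pe1, Theorem 2], call a positive sequence $(c_j)$ *attainable* in dimension $d$ if, for every infinite $M\subset\mathbb N$, there are $q_1<q_2<\dots$ in $M$ and a bounded strictly convex surface $\Gamma$ with
$$k(\Gamma,q_j)\ge c_jq_j^{d(d-1)/(d+1)}\quad\text{for all }j.$$

**Theorem 2.** *Every attainable sequence satisfies $\sum c_j^{p_d}<\infty$. Conversely, $(c_j)$ is attainable if $\sum c_j^{p^*}<\infty$, where*
$$p^*=\max\Big(\frac{2(d+1)}{d-1},\frac{d+1}2\Big).$$
*Thus for $d\ge8$ a sequence is attainable if and only if $\sum c_j^{(d+1)/2}<\infty$. For $d=2$, the condition $\sum c_j^9<\infty$ is necessary and $\sum c_j^6<\infty$ is sufficient.*

**Proof.** *Necessity.* Take $M=\{n_1<n_2<\dots\}$ with
$$\log(n_{l+1}/n_l)\ge l\max_{j\le l+1}\log(2+1/c_j),$$
and let $\Gamma$ and $q_j$ be as in the definition. Note that $q_j\ge n_j$. Apply (2) with $n=q_j$ and $c=\min(c_j,c_0)$. For large $j$ the intervals $[i(q_j)-t,i(q_j)+t]$ are disjoint and lie in $[0,\infty)$. Hence $\sum\min(c_j,c_0)^{p_d}<\infty$, which gives the claim.

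*Sufficiency.* We have $k(N\Gamma,q)=k(\Gamma,Nq)$, and $M$ may be replaced by $NM$. It is therefore enough to obtain $k(\Gamma,q_j)\gg\delta_jq_j^{d\theta}$, with a constant depending only on $d$, whenever $\sum\delta_j^{p^*}$ is sufficiently small.

We construct functions $f_j=|x|^2/2+G_j$, with $G_0=0$ and $G_j\in C_c^\infty((0,1)^m)$, such that
$$|D^2G_j|\le3/4,\qquad\|D^2G_j\|_2^2\le C\sum_{l\le j}\delta_l^{p^*}\le1/16.$$
The graph of $f_j$ will contain the required lattice points for $q_1,\dots,q_j$.

Suppose $f_{j-1}$ is given, and write $\delta=\delta_j$. Let $U$ be the subset of $(0,1)^m$ where $|D^2G_{j-1}|<1/2$, with the abscissae of the earlier points removed. It is open and $|U|\ge3/4$. Choose a finite union of closed cubes $U'\subset U$ with $|U'|\ge1/2$, and a function $\chi\in C_c^\infty(U)$ equal to 1 on $U'$.

Take $\sigma>0$ very small, and then $q=q_j\in M$ very large. With a small constant $c=c(d)$, put
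$$r=q^{-d/(d+1)},\qquad h=\delta r^2,\qquad\rho=c\,\delta^{-1/m}r.$$
Choose $s\in[0,\sigma]^m$ and $\tau\in[0,1/q]$ uniformly and independently. *Mark* a point $x\in U'\cap(\mathbb Z/q)^m$ if $f_{j-1}(x)+s\cdot x+\tau$ is within $h$ of $\mathbb Z/q$. For every $s$, this has probability $2hq$.

Let $z\in\mathbb Z^m\setminus0$. If $x$ and $x+z/q$ are both marked, then $s\cdot z$ lies in a fixed interval of length $4hq$ modulo 1. That has probability $O(hq(1+1/(\sigma|z|)))$. Since $q\rho\to\infty$, for large $q$ a marked point has another within distance $\rho$ with conditional probability
$$O(hq(q\rho)^m)=O(c^m)\le1/2.$$
So for some $s,\tau$ there is a $\rho$-separated set $S$ of $\gg hq^d=\delta r^{-m}$ marked points. By separation, also $\#S\ll\delta r^{-m}$.

Fix a smooth $\phi$ supported in the open unit ball, with $\phi(0)=1$. Put $G_j=G_{j-1}+g$, where
$$g(x)=\chi(x)(s\cdot x+\tau)+\sum_{z\in S}\beta_z\phi\Big(\frac{x-z}w\Big).$$
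The numbers $|\beta_z|\le h$ are chosen so that $f_j(z)\in\mathbb Z/q$. Take $w=\rho/2$ if $d\le5$. If $d>5$, take $w=C'\sqrt h\le\rho/2$, with a large constant $C'$.

The bumps are disjoint, $g$ is supported in $U$, and $|D^2g|\le1/4$. The square of the $L^2$ norm of the Hessian of the sum of bumps is
$$\ll\delta r^{-m}h^2w^{m-4}\ll\begin{cases}\delta^{2+4/m},&d\le5,\\ \delta^{1+m/2},&d>5.\end{cases}$$
In both cases this is $\delta^{p^*}$. The first term of $g$ is arbitrarily small in $C^2$. Integration by parts bounds the scalar product of $D^2g$ and $D^2G_{j-1}$ by $O(\|g\|_\infty\|G_{j-1}\|_{C^4})$, which is also arbitrarily small. This completes the induction, and we may require $\|g\|_\infty\le2^{-j}$.

The uniform limit $f$ has $f-|x|^2/8$ convex. Its graph over $[0,1]^m$ is the required surface. ∎

**Note.** Taking $M$ to consist of powers of 2 shows that the exponent in Theorem 1 cannot be smaller than $p^*$. In particular, it is optimal for $d\ge8$. Taking $M$ very sparse shows that, in every dimension, the $o$-estimate admits no rate valid for all surfaces.

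## Appendix. Distribution of lattices near a paraboloid

**Proof of Lemma 4.** We use Margulis' thickening argument. Exponential mixing [KM, Corollary 3.5] provides $\kappa_0>0$ and an $L^2$ Sobolev norm $\mathcal S$ of fixed order such that
$$\Big|\int_X\omega\cdot(\Psi\circ a(R))-\int_X\omega\int_X\Psi\Big|\ll R^{-\kappa_0}\mathcal S(\omega)\mathcal S(\Psi).$$

Let $\eta$ be a small multiple of $R^{-\kappa}$. Average $\Phi^+$ against a smooth probability density on the $\eta$-neighbourhood of $I$. We get a function $\Psi$ with
$$\int\Psi=\|\Phi^+\|_1,\qquad\mathcal S(\Psi)\ll R^{O(\kappa)}\|\Phi^+\|_2,\qquad\Phi(\Lambda)\le\Psi(g\Lambda)\ \text{ for }|g-I|\le\eta.$$

Let $P\subset SL_d(\mathbb R)$ be the group of matrices with last row $(0,\dots,0,*)$. For $g\in P$ we have $|a(R)ga(R)^{-1}-I|\le|g-I|$. In the coordinates $gu(s)$, Haar measure is the product of left Haar measure on $P$ and $ds$. Take a smooth product probability density $\omega_1(g)\omega_2(s)$, where $\omega_1$ is a bump of radius $\eta$ at $I$, and $\omega_2$ is a fixed bump which is positive for $|s|\le3$. Let $\omega$ be the density of its image under $gu(s)\mapsto gu(s)\Lambda_1$.

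The lattice $\Lambda_1$ has a basis of vectors of length $R^{O(\kappa)}$, and only $R^{O(\kappa)}$ vectors of comparable or smaller length. So on the support this map has multiplicity at most $R^{O(\kappa)}$, and $\mathcal S(\omega)\ll R^{O(\kappa)}$.

Since $u(Rs)\Lambda_0=a(R)u(s)\Lambda_1$, the left side in the lemma is $\ll\int_X\omega\cdot(\Psi\circ a(R))$. Apply mixing, with $\kappa$ small in terms of $\kappa_0$. ∎

**Proof of Lemma 5.** We use the Siegel–Rogers formula [R]. For $1\le l<d$ and a nonnegative Borel function $\varphi$ on $(\mathbb R^d)^l$,
$$\int_X\sum_{v\in\Lambda^l}\varphi(v)\,d\Lambda=\sum_E\det(E\cap\mathbb Z^l)^{-d}\int_{E\otimes\mathbb R^d}\varphi.\tag{9}$$
Here $E$ runs over the rational subspaces of $\mathbb R^l$, the integrals are Euclidean, and $E=0$ contributes $\varphi(0)$. By Schmidt [S], there are $O(T^l)$ subspaces with determinant at most $T$. So the coefficients in (9) have a finite sum, and (9) also holds for Schwartz functions.

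1°. The bounds for $\alpha$ and $\operatorname{sys}$ follow from (9) with $l=d-1$ and $l=1$. The shell lies in a box whose difference body contains $O(w^{m+2}\alpha(\Lambda))$ lattice vectors. Hence $\Phi_{w,h}\ll w^m\alpha$ by Lemma 1.

2°. Let $\mathcal E$ be the set of lattices with a translate having $d+1$ affinely independent points in the shell. Outside $\mathcal E$, Lemma 1 gives $\Phi_{w,h}\ll w^{m-2/d}\alpha$.

The differences $(x_j,y_j)$, $1\le j\le d$, between one of these points and the others satisfy $y_j=|x_j|^2/2+s\cdot x_j+O(h)$ with a common $s$. So if $a(\sigma)\Lambda\in\mathcal E$ and $1\le\sigma\le2$, then $\Lambda$ has $d$ independent vectors $(x_j,y_j)$ with $|x_j|\ll w$, $|y_j|\ll w^2$ and
$$\det(x_j,y_j)_j=\sigma^{-(d+1)/d}\det(x_j,|x_j|^2/2)_j+O(hw^m).$$
The left side is a nonzero integer. Thus each tuple allows a set of $\sigma$ of measure $O(hw^m)$. By part 2° of Lemma 1 there are $O(w^{d(d+1)})$ tuples.

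Averaging over $\Lambda$ and $\sigma$ shows that $\mathcal E$ has measure $O(hw^{m+d(d+1)})=O(w^{-2})$. By the Cauchy–Schwarz inequality and 1°, it contributes $O(w^{m-1})$.

3°. Covering the shell by $O(1)$ translates, we may assume $h=w^{-5/3}$. For $h\le H\le1$ consider a real function
$$g(x,y)=\phi(x/w)\,\chi\big((y-|x|^2/2)/H\big).$$
Here $\phi$ and $\chi$ range over bounded families of Schwartz functions, and $\hat\chi$ is supported in $1/4\le|\zeta|\le1$. Put $V=w^mH\ge1$ and $T=w^mH^{-d}\ge1$.

The operators $(H/w)\partial_{x_j}$ and $H\partial_y$ take such functions to sums of functions of the same kind. We have
$$\|g\|_\infty\ll1,\qquad\|g\|_1\ll V,\qquad\|\hat g\|_\infty\ll H^{1+m/2}=(V/T)^{1/2},\qquad\|\hat g\|_1\ll T(V/T)^{1/2}.$$
The third bound follows from the Fresnel estimate
$$\Big|\int\phi(x/w)e^{-2\pi i(\xi\cdot x+\zeta|x|^2/2)}dx\Big|\le|\zeta|^{-m/2}\|\hat\phi\|_1 .$$
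The fourth follows by applying the third to the scaled derivatives of $g$.

Let $S_g(z)=\sum_{v\in\Lambda}g(z+v)$. Then
$$\int_X\int_{\mathbb R^d/\Lambda}S_g^8=\int_X\sum_{v\in\Lambda^7}\int_{\mathbb R^d}g(z)\prod_{l=1}^7g(z+v_l)\,dz.$$
Formula (9) applies because $d\ge8$. Up to a bounded factor, the integral attached to $E$ is the integral of $g^{\otimes8}$ over $U\otimes\mathbb R^d$, for a subspace $U\subset\mathbb R^8$ of dimension $j=\dim E+1$.

Parametrize $U$ by the $j$ coordinates with the largest minor. This bounds the integral by $O(V^j)$. The same integral equals that of $\hat g^{\otimes8}$ over $U^\perp\otimes\mathbb R^d$, so it is also $O(T^{8-j}(V/T)^4)$. Use the first bound for $j\le4$ and the second for $j>4$. The eighth moment is then $O(V^4)$.

A box with $m$ horizontal sides $H/w$ and vertical side $H$ has volume $1/T$. It covers each point of $\mathbb R^d/\Lambda$ at most $O(\alpha(\Lambda))$ times. Sobolev's inequality on such boxes gives
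$$\sup_z|S_g|^8\ll T\alpha(\Lambda)\sum_{g'}\int_{\mathbb R^d/\Lambda}S_{g'}^8,$$
where $g'$ runs over the scaled derivatives of $g$ of order at most $d$. By Hölder's inequality,
$$\big\|\sup_z|S_g|\big\|_2\ll T^{1/8}V^{1/2}=V(w^{3m}H^{m+5})^{-1/8}\le Vh/H=w^mh.\tag{10}$$
The last inequality uses $m\ge7$, which gives $w^{3m}h^{m+5}=w^{(4m-25)/3}\ge1$.

Now majorize the indicator of the shell by $\phi(x/w)\chi_0((y-|x|^2/2)/h)$. Take $\phi\ge0$ smooth and compactly supported, and $\chi_0\ge0$ even and Schwartz, with $\hat\chi_0$ supported in $[-1/2,1/2]$. A smooth dyadic partition of frequencies gives
$$\chi_0(y/h)=\sum_{\substack{H=h,2h,4h,\dots\\ H\le1}}\frac hH\chi_H(y/H)+h\chi_*(y).$$
Here the $\chi_H$ are as above, and $\chi_*$ lies in a bounded Schwartz family. By (10), the terms of the sum contribute $O(w^mh)$ in total to $\|\Phi_{w,h}\|_2$.

For the last term, split the support of $\phi(x/w)$ into $O(w^m)$ unit cubes. Cut the column over each cube into pieces of height 1, parallel to a tangent plane of the paraboloid over that cube. If this plane has slope $s$, each piece contains $O(\alpha(u(s)\Lambda))$ points of any translate of $\Lambda$. This function of $\Lambda$ has $L^2$ norm $O(1)$, and $\chi_*$ decays rapidly. So the last term also contributes $O(w^mh)$. ∎
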